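\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prob}[equation]{Problem}
\newcommand\R{\mathrel{\mathscr R}}
\renewcommand\L{\mathrel{\mathscr L}}
\renewcommand\H{\mathrel{\mathscr H}}
\newcommand\D{\mathrel{\mathscr D}}
\renewcommand\P{\mathcal P}
\renewcommand\S{\mathcal S}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\Z{\mathbb Z}
\newcommand\bc{\mathbf c}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\IG{\mathsf{IG}}
\newcommand\sfE{\mathsf E}
\DeclareMathOperator\rank{\mathsf{rank}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Sch\"utzenberger groups and finiteness properties of free idempotent-generated semigroups over partition monoids}
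\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
East, Gray, Muhammed and Ru\v skuc proved that the free idempotent-generated semigroup $\IG(\sfE(\P_n))$ over the partition monoid has maximal subgroups $\Z\times\S_r$ in ranks $r\le n-2$. Their theorem concerns the regular elements, and we extend it to the whole semigroup. We classify all elements and compute the Sch\"utzenberger group of every $\H$-class. Apart from trivial and free groups, these have the form $\Z\times Q$ with $Q$ finite, and every finite group $Q$ occurs for large $n$. We then answer three questions of the same authors. The semigroup has a finite complete rewriting system if and only if $n\le4$. It is always residually finite. Its word problem is solvable in linear time for each $n$, and is equivalent to graph isomorphism when $n$ is part of the input.
\end{abstract}

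\tableofcontents

\section{Introduction}

How much of a semigroup can be recovered from its idempotents? Nambooripad's theory of biordered sets \cite{Na} makes this question precise. A pair $(e,f)$ from the set $E=\sfE(S)$ of idempotents of a semigroup $S$ is \emph{basic} if $\{ef,fe\}\cap\{e,f\}\ne\varnothing$. Retaining only the products of such pairs gives the \emph{free idempotent-generated semigroup}
\[
\IG(E)=\la x_e\ (e\in E)\mid x_ex_f=x_{ef}\ ((e,f)\text{ basic})\ra .
\]

Much of the work on these semigroups has concerned their maximal subgroups. The first non-free example was published in \cite{BMM}. Gray and Ru\v skuc then showed that all groups arise \cite{GR1}, and that the full transformation monoid $\mathcal T_n$ gives the symmetric group $\S_r$ in each rank $r\le n-2$ \cite{GR2}. For the partition monoid $\P_n$, East, Gray, Muhammed and Ru\v skuc obtained $\Z\times\S_r$ in the same range \cite[Theorem~1.2]{EGMR}.

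Maximal subgroups, however, see only the regular part of $\IG(E)$. Dolinka, Gray and Ru\v skuc found a finite $E$ for which $\IG(E)$ has unsolvable word problem although all its maximal subgroups have solvable word problems \cite{DGR}. A general theory of non-regular elements was developed by Dandan, Dolinka and Gould \cite{DDG} and by Dolinka \cite{Do1}. It reduces equality, Green's relations and Sch\"utzenberger groups to the study of certain group-labelled \emph{contact graphs}, which were analysed for $\mathcal T_n$ in \cite{Do2}. For $\P_n$ the non-regular part was left open in \cite{EGMR}, where Problem~12.2 asks about three properties of $\IG(\sfE(\P_n))$: solvability of the word problem, existence of a finite complete rewriting system, and residual finiteness.

In this paper we determine the structure of the whole of $\IG(\sfE(\P_n))$, and settle all three questions. Throughout, $n\ge2$. The description uses \emph{admissible chains}. These are composable sequences of partitions
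\[
[n]\xrightarrow{c_0}[r_1]\xrightarrow{c_1}\cdots\xrightarrow{c_{m-1}}[r_m]\xrightarrow{c_m}[n]\qquad(m\ge1,\ 0\le r_i\le n-2)
\]
with $\rank(c_0)=r_1$, $\rank(c_m)=r_m$ and
\begin{equation}\label{eq:adm}
r_i+r_{i+1}-n<\rank(c_i)<\min(r_i,r_{i+1})\qquad(1\le i<m).
\end{equation}
Two chains are \emph{isomorphic} if they differ by relabelling the sets $[r_i]$. That is, $c_i'=\sigma_i^{-1}c_i\sigma_{i+1}$ for $0\le i\le m$, where $\sigma_i\in\S_{r_i}$ for $1\le i\le m$, and $\sigma_0=\sigma_{m+1}=1$. For a chain $\bc$ put
\begin{gather*}
\Sigma(\bc)=\{(\sigma_1,\ldots,\sigma_m)\colon \sigma_ic_i=c_i\sigma_{i+1}\text{ for }1\le i<m\},\\
Q(\bc)=\{\sigma_m\colon\sigma\in\Sigma(\bc)\}\big/\{\sigma_m\colon\sigma\in\Sigma(\bc),\ \sigma_1=1\}.
\end{gather*}
Our main results are the following.

\begin{thm}\label{thm:A}
Every element $w\ne1$ of $\IG(\sfE(\P_n))$ factorises canonically into \emph{pieces}. The pieces other than the regular elements of rank $n-1$ are in bijection with the pairs $(k,[\bc])$, where $k\in\Z$ and $[\bc]$ is an isomorphism class of admissible chains. The Sch\"utzenberger group of the $\H$-class of $w$ is
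\begin{enumerate}
\item $\Z\times Q(\bc)$, if $w$ is the single piece corresponding to $(k,[\bc])$;
\item free of rank $(n-1)(3n-2)/2$, if $w$ is regular of rank $n-1$;
\item trivial, if $w$ has more than one piece.
\end{enumerate}
Every finite group occurs as $Q(\bc)$ for all sufficiently large $n$.
\end{thm}

\begin{thm}\label{thm:B}
The monoid $\IG(\sfE(\P_n))$ has a finite complete rewriting system if and only if $n\le4$. For $n\ge5$ it does not even have finite derivation type.
\end{thm}

\begin{thm}\label{thm:C}
The monoid $\IG(\sfE(\P_n))$ is residually finite, and its word problem is solvable in linear time. When $n$ is part of the input, the word problem is polynomial-time equivalent to graph isomorphism, even for words of length three.
\end{thm}

Chains with $m=1$ correspond to the regular elements of rank $r\le n-2$, and have $Q(\bc)=\S_r$. Thus \cite[Theorem~1.2]{EGMR} is the case $m=1$ of Theorem~\ref{thm:A}(i). We use that case as an input, and part (ii) is also from \cite{EGMR}. The reduction to contacts between adjacent regular factors comes from \cite{DDG}, and a general description of Sch\"utzenberger groups as subquotients of maximal subgroups is in \cite{Do1}. The main new ingredients are a classification of the contacts for $\P_n$, and an obstruction to finite derivation type obtained by following long strands in a stack of diagrams.

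The paper is organised as follows. Section~\ref{sec:pre} contains preliminaries, and Section~\ref{sec:red} gives the factorisation theory in the form we need. Contacts are classified in Section~\ref{sec:con}, and Theorem~\ref{thm:A} is proved in Section~\ref{sec:str}. Section~\ref{sec:wp} proves Theorem~\ref{thm:C}. The two halves of Theorem~\ref{thm:B} occupy Sections~\ref{sec:5} and~\ref{sec:4}, and Section~\ref{sec:end} lists some open problems.

\section{Preliminaries}\label{sec:pre}

We use standard facts on Green's relations; see \cite[Chapter~2]{CP}. In particular, $\R$ is a left congruence and $\L$ is a right congruence. The \emph{Sch\"utzenberger group} of an $\H$-class $H$ consists of the maps $H\to H$, $x\mapsto xu$, where $Hu\subseteq H$. It acts simply transitively on $H$, and is isomorphic to $H$ when $H$ is a group.

\subsection{Partitions}

Let $[r]=\{1,\ldots,r\}$, and let $\P_{r,s}$ be the set of partitions of $[r]\cup[s]'$, so that $\P_n=\P_{n,n}$. A \emph{transversal} is a block meeting both rows, and the \emph{rank} is the number of transversals. The product of $c\in\P_{r,s}$ and $d\in\P_{s,t}$ is formed by stacking $c$ above $d$, and $\Phi(c,d)$ counts the components confined to the middle row. Reflection is denoted by $c\mapsto c^*$. We have $\rank(cd)\le\min(\rank c,\rank d)$. In $\P_n$, the equality $\rank(cd)=\rank(c)$ is equivalent to $cd\R c$, and dually.

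Let $t_i$ be the idempotent with blocks $\{i\},\{i'\}$, and $t_{ij}$ the idempotent with block $\{i,j,i',j'\}$, all other blocks having the form $\{k,k'\}$.

Write $\A_r\subseteq\P_{n,r}$ and $\B_r\subseteq\P_{r,n}$ for the sets of partitions of rank $r$. An element of either set amounts to a partition of $[n]$ with $r$ distinct blocks \emph{marked} $1,\ldots,r$. The group $\S_r$ acts freely on both sets. Every element of $\P_n$ of rank $r$ is a product $ab$ with $a\in\A_r$ and $b\in\B_r$, uniquely up to replacing $(a,b)$ by $(a\sigma,\sigma^{-1}b)$. Its $\R$- and $\L$-classes correspond to the orbits $a\S_r$ and $\S_rb$. Also $a^*a=bb^*=1$.

If $c\in\P_{r,s}$ and $\sigma c=c\sigma'$ for permutations $\sigma,\sigma'$, then the pair $(\sigma,\sigma')$ permutes the transversals of $c$. If it fixes each of them, then relabelling either row alone preserves $c$:
\begin{equation}\label{eq:split}
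(\sigma,\sigma')\text{ fixes every transversal}\quad\Longrightarrow\quad\sigma c=c=c\sigma'.
\end{equation}

\subsection{Regular elements}

From now on $M=\IG(\sfE(\P_n))$ and $E=\sfE(\P_n)\setminus\{1\}$. Since $x_1$ is an identity, we regard $M$ as the monoid with generators $x_e$ $(e\in E)$ and the basic pair relations. We identify a word with the element it represents when no confusion can result.

Let $\pi\colon M\to\P_n$ be the homomorphism $x_e\mapsto e$, and put $\rank(w)=\rank(\pi(w))$. The idempotents of $M$ are $1$ and the $x_e$ \cite{Ea}. For $r<n$ the regular elements of rank $r$ form a $\D$-class, whose $\R$-, $\L$- and $\H$-classes correspond under $\pi$ to those of rank $r$ in $\P_n$ \cite[Subsections 2.6 and 8.2]{EGMR}.

The twisted partition monoid is $\Z\times\P_n$ with product $(k,c)(l,d)=(k+l+\Phi(c,d),cd)$. There is a homomorphism $\tau$ from $M$ to this monoid with $\tau(x_e)=(-\Phi(e,e),e)$ \cite[Subsection~10.7]{EGMR}. Write $\tau(w)=(\omega(w),\pi(w))$, and call $\omega(w)$ the \emph{weight} of $w$. Note that
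\begin{equation}\label{eq:wt}
\omega(w_1\cdots w_m)-\textstyle\sum_i\omega(w_i)\quad\text{depends only on }\pi(w_1),\ldots,\pi(w_m).
\end{equation}

\begin{thm}[{see \cite[Theorem 1.2 and Subsection 10.7]{EGMR}}]\label{thm:in}
For $0\le r\le n-2$, the map $\tau$ is a bijection from the regular elements of $M$ of rank $r$ onto $\Z\times\{c\in\P_n\colon\rank(c)=r\}$.
\end{thm}

Indeed, the cited results say that $\tau$ maps each maximal subgroup of rank $r$ onto the corresponding maximal subgroup of the twisted monoid, and that both are isomorphic to $\Z\times\S_r$. This group is Hopfian, so the map is an isomorphism, and Green's Lemma gives the statement above.

For $r\le n-2$, $a\in\A_r$ and $b\in\B_r$, we write $\la k;a,b\ra$ for the regular element with image $(k,ab)$.

A \emph{seed} of a word is an occurrence of a letter whose rank equals that of the word. The next lemma is a form of the regularity criterion in \cite[Theorem~3.6]{DGR}.

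\begin{lemma}\label{la:reg}
Let $p,q\in M$ be regular, and let $u\in M$.
\begin{enumerate}
\item If $\rank(pu)=\rank(p)$ then $pu\R p$. If $\rank(up)=\rank(p)$ then $up\L p$.
\item A non-empty word represents a regular element if and only if it has a seed.
\item The product $pq$ is regular if and only if $\rank(pq)=\min(\rank p,\rank q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By duality and induction we need only treat $pu$ with $u=x_e$. Choose $f\in E$ with $p\L x_f$. Then $\rank(fe)=\rank(f)$, so $fez=f$ for some $z\in\P_n$. The element $h=ezf$ satisfies $fh=f$, $eh=h$ and $h^2=h$. Hence $x_fx_ex_h=x_fx_h=x_f$, and so $px_ex_h=p$.

(ii), (iii) Let $\mu(W)$ be the least rank of a letter of $W$, with $\mu(1)=n$. Basic pairs satisfy $\rank(ef)=\min(\rank e,\rank f)$, so $\mu$ is well defined on $M$, and $\mu(vw)=\min(\mu(v),\mu(w))$. Both $\mu$ and $\rank$ are constant on $\D$-classes and they agree on idempotents, so they agree on regular elements. Conversely, a word with a seed is $\D$-related to that letter by (i). Thus $w$ is regular precisely when $\rank(w)=\mu(w)$, and both parts follow.
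\end{proof}

Let $F$ be the free group on the pairs $(R,L)$, where $R$ is an $\R$-class and $L$ an $\L$-class of rank $n-1$. For a word $W=x_{e_1}\cdots x_{e_k}$ in letters of rank $n-1$, with $e_i\in R_i\cap L_i$, put
\[
\gamma(W)=(R_1,L_1)(R_2,L_1)^{-1}(R_2,L_2)\cdots(R_k,L_{k-1})^{-1}(R_k,L_k)\in F.
\]

\begin{lemma}\label{la:top}
The map $\gamma$ is well defined and injective on the regular elements of rank $n-1$. Each such element is represented by a unique word in which no adjacent letters are $\R$- or $\L$-related.
\end{lemma}

\begin{proof}
Every word for such an element consists of letters of rank $n-1$. The relations among these letters are $x_ex_f=x_e$ for $e\L f$, and $x_ex_f=x_f$ for $e\R f$. They preserve $\gamma$, and reduce any word to one of the stated kind. For a word of that kind the displayed expression is freely reduced, and determines the word.
\end{proof}

\section{Reduced sequences}\label{sec:red}

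The results of this section are versions of results in \cite[Section~3]{DDG} and \cite[Section~4]{Do1}. We give short proofs, as we need these exact formulations.

A \emph{reduced sequence} is a sequence $(p_1,\ldots,p_m)$ of $m\ge1$ non-identity regular elements such that no $p_ip_{i+1}$ is regular. Writing $r_i=\rank(p_i)$, this means that $\rank(p_ip_{i+1})<\min(r_i,r_{i+1})$. A \emph{cut} of a word is a factorisation whose factors represent a reduced sequence. Every non-empty word has a cut: take a factorisation into as few regular subwords as possible.

A \emph{shift} replaces adjacent terms $(pu,q)$ by $(p,uq)$, or conversely, where $u\in M$, $pu\R p$ and $uq\L q$. Shifts preserve reducedness, the product and the ranks $r_i$. Every shift is a composite of shifts in which $u$ is a letter.

\begin{lemma}\label{la:seeds}
Two cuts of one word have the same number of factors, and corresponding factors have the same seeds.
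\end{lemma}

\begin{proof}
Let the cuts be $W_1\cdots W_m$ and $W'_1\cdots W'_{m'}$. Suppose a seed $x$ of $W_i$ lies in $W'_j$, and let $y$ be any seed of $W'_j$. We claim that $y$ lies in $W_i$. If not, by symmetry suppose it lies in $W_l$ with $l>i$. Let $Z_x$ and $Z_y$ be the subwords running from $x$ and from $y$ to the end of $W_l$. The prefix of $W_i$ ending at $x$ is $\L$-related to $x$, and the subword from $x$ to $y$ is $\L$-related to $y$. Hence $W_i\cdots W_l\L Z_x\L Z_y$, and
\[
\rank(W_{l-1}W_l)\ge\rank(W_i\cdots W_l)=\rank(Z_y)\ge\rank(W_l),
\]
a contradiction.

So $x$ and $y$ both lie in both factors, and therefore have equal rank. Thus every seed of $W'_j$ is a seed of $W_i$, and the converse follows by symmetry. This matches the factors of the two cuts bijectively and in order.
\end{proof}

\begin{prop}\label{pr:shift}
Two reduced sequences have the same product if and only if they are connected by shifts.
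\end{prop}

\begin{proof}
Consider first two cuts of one word. Write their $i$th factors as $U_iy_iV_i$ and $U'_iy_iV'_i$, with $y_i$ a common seed. Since $U'_iy_i\L y_i\R y_iV_i$, the word $U'_iy_iV_i$ is also regular of the same rank. Moving the boundaries one at a time, from left to right, is therefore a sequence of shifts.

Next, a cut of $Ux_{ef}V$, with $(e,f)$ basic, gives a cut of $Ux_ex_fV$ representing the same reduced sequence. So all cuts of all words for a given element are connected by shifts. Every reduced sequence comes from such a cut. The converse is clear.
\end{proof}

\begin{lemma}\label{la:green}
If $w$ is the product of the reduced sequence $(p_1,\ldots,p_m)$, then
\[
R_w=\{p_1\cdots p_{m-1}p\colon p\R p_m\}\quad\text{and}\quad L_w=\{pp_2\cdots p_m\colon p\L p_1\}.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:shift}, the \emph{type} $(r_1,\ldots,r_m,n,n,\ldots)$ is an invariant of $w$. Order types lexicographically, and let $e\in E$ have rank $t$. If $p_mx_e\R p_m$, then $wx_e$ has the same type as $w$.

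Otherwise $\rank(p_i\cdots p_mx_e)<r_i$ for every $i$. Take the least $j\in\{0,\ldots,m\}$ such that $q=p_{j+1}\cdots p_mx_e$ has rank $t$. Then $q$ is regular and $(p_1,\ldots,p_j,q)$ is reduced. We have $t<r_{j+1}$ if $j<m$, and $t<n$ in any case. So $wx_e$ has strictly smaller type than $w$.

It follows that $wu\R w$ forces $p_mu\R p_m$. The converse is clear, and the second formula is dual.
\end{proof}

\section{Rigid and flexible contacts}\label{sec:con}

\subsection{Contacts as bipartite graphs}

A \emph{contact} is a pair $(b,a)\in\B_r\times\A_s$. We view it as a bipartite multigraph with edge set $[n]$. The upper vertices are the blocks of $b$, the lower vertices are the blocks of $a$, and edge $i$ joins the two blocks containing the $i$th middle point. There are $r$ marked upper vertices and $s$ marked lower vertices. Every such marked graph without isolated vertices comes from a unique contact. The \emph{product} $ba\in\P_{r,s}$ records which marks lie in a common component.

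Let $\approx$ be the equivalence on $\B_r\times\A_s$ generated by
\begin{equation}\label{eq:move}
(be,a)\approx(b,ea)\qquad(e\in E,\ \ b,be\in\B_r,\ \ a,ea\in\A_s).
\end{equation}
Equivalent contacts have equal products.

\begin{defn}
A component is \emph{rigid} if it has no parallel edges, and either all its vertices are marked, or it is a star with an unmarked centre and one or more leaves, all marked. A contact is \emph{rigid} if all its components are rigid, and \emph{flexible} otherwise.
\end{defn}

\begin{lemma}\label{la:rigid}
Both sides of every instance of \eqref{eq:move} are flexible.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $(b,a)$ is flexible whenever $be=b$ and $ea\in\A_s$ for some $e\in E$. As $\rank(e)<n$, we have $e=et$ for some $t$ of the form $t_{ij}$ or $t_i$. Then $bt=b$, and $\rank(ta)\ge\rank(eta)=s$.

If $t=t_{ij}$, the edges $i$ and $j$ have the same upper end, and their lower ends are equal or not both marked. If $t=t_i$, the upper end of $i$ is unmarked, and its lower end is not a marked leaf. Neither can happen in a rigid component.
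\end{proof}

\subsection{Classification of flexible contacts}

Call an edge \emph{spare} if both its ends are unmarked leaves. The following moves, and their inverses, preserve the $\approx$-class.
\begin{itemize}
\item \emph{Folding.} If edges $i\ne j$ share an end, and their other ends are distinct and not both marked, identify those other ends. This is \eqref{eq:move} with $e=t_{ij}$.
\item \emph{Detaching.} If one end of $i$ is an unmarked leaf and the other has degree at least two, detach $i$ from the latter, making it spare. This is \eqref{eq:move} with $e=t_i$.
\item \emph{Doubling.} Make a spare edge parallel to any other edge. This is an inverse detachment followed by a fold.
\end{itemize}

\begin{lemma}\label{la:spare}
If some component is neither rigid nor a spare edge, then the contact is equivalent to one with more spare edges.
\end{lemma}

\begin{proof}
If the component has parallel edges, apply inverse doubling. If it admits a fold, then folding creates parallel edges. Suppose neither holds. The component is not rigid, so it has an unmarked vertex $z$. As there are no folds, every neighbour of $z$ is a leaf, and these leaves are all marked if there are at least two. So the component is rigid or a spare edge, a contradiction.
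\end{proof}

\begin{lemma}[Sliding]\label{la:slide}
Suppose a contact has a spare edge and a path $v_0v_1v_2v_3$ on four distinct vertices. Moving the first edge of the path so that it joins $v_0$ to $v_3$ gives an equivalent contact.
\end{lemma}

\begin{proof}
Let the edges of the path be $i,j,l$, in order, and let $k$ be spare. Form a third graph by adding an unmarked vertex $z$, making $i$ join $v_0$ to $z$, and making $k$ join $v_2$ to $z$ (discarding the old ends of $k$). Folding $k$ with $j$ gives the original graph with $k$ parallel to $j$. Folding $k$ with $l$ gives the desired graph with $k$ parallel to $l$. In each case inverse doubling makes $k$ spare again.
\end{proof}

\begin{prop}\label{pr:flex}
\begin{enumerate}
\item Every flexible contact is equivalent to one with a spare edge.
\item Flexible contacts with the same product are equivalent.
\item A partition $c\in\P_{r,s}$ is the product of a flexible contact if and only if $r+s-\rank(c)<n$.
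\end{enumerate}
\end{prop}

\begin{proof}
Take a flexible contact with product $c$, and choose an equivalent one with as many spare edges as possible. By Lemma~\ref{la:spare} there is at least one spare edge, proving (i), and all the other components are rigid. Slides keep the number of spare edges, so this remains true after any slides. The stars with unmarked centres correspond to the non-transversal blocks of $c$, and are determined by them. The fully marked components correspond to the transversals.

In a fully marked component, let $x$ and $y$ be the upper and lower vertices with the least marks. If some lower vertex is not adjacent to $x$, there is one at distance three from $x$. A slide makes it adjacent to $x$ without removing an edge at $x$. So we may assume that $x$ is adjacent to every lower vertex of the component. Now slide each edge $uv$, with $u\ne x$ upper and $v\ne y$ lower, along the path $uvxy$. There are still no parallel edges. The component has thus become the tree in which $x$ is joined to all lower vertices and $y$ to all upper vertices.

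The resulting graph depends only on $c$, except for its edge labels. If $i$ is spare and $j$ is not, we can exchange their labels by making $i$ parallel to $j$ and then making $j$ spare. Exchanging the labels of two spare edges changes nothing. These exchanges generate all relabellings, proving (ii).

In this graph a transversal with $k$ points uses $k-1$ edges, and any other block with $k$ points uses $k$ edges. So there are $r+s-\rank(c)$ non-spare edges, and this number is less than $n$. Conversely, if it is less than $n$, we can build the graph and fill it out with spare edges. This proves (iii).
\end{proof}

\section{Elements and Sch\"utzenberger groups}\label{sec:str}

\subsection{Pieces}

Let $(p_1,\ldots,p_m)$ be reduced, and write $\pi(p_i)=a_ib_i$ with $a_i\in\A_{r_i}$ and $b_i\in\B_{r_i}$. Its \emph{contacts} are the pairs $(b_i,a_{i+1})$. Up to permuting marks, the $i$th contact depends only on $L_{p_i}$ and $R_{p_{i+1}}$. The \emph{chain} of the sequence is
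\[
(a_1,\ b_1a_2,\ \ldots,\ b_{m-1}a_m,\ b_m).
\]
Changing the factorisations $a_ib_i$ produces exactly the isomorphic chains. Note that $\rank(b_ia_{i+1})=\rank(p_ip_{i+1})$.

Call the sequence \emph{flexible} if all its contacts are flexible; this is automatic when $m=1$. A \emph{piece} is the product of a flexible reduced sequence. Breaking any reduced sequence at its rigid contacts, and multiplying out each part, gives its \emph{list of pieces}.

By Proposition~\ref{pr:flex}(iii), a flexible contact in a reduced sequence satisfies \eqref{eq:adm}, which forces $r_i,r_{i+1}\le n-2$. So a flexible sequence either is a single regular element of rank $n-1$, or has an admissible chain. We call the corresponding pieces \emph{high} and \emph{low}.

\begin{thm}\label{thm:str}
\begin{enumerate}
\item Two reduced sequences have the same product if and only if they have the same list of pieces.
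\item Taking the weight and the chain is a bijection from the low pieces onto the pairs $(k,[\bc])$, where $k\in\Z$ and $[\bc]$ is an isomorphism class of admissible chains.
\end{enumerate}
\end{thm}

\begin{proof}
With suitable factorisations, a shift by a letter changes one contact as in \eqref{eq:move} and leaves the others alone. By Lemma~\ref{la:rigid}, that contact is flexible before and after. So shifts preserve the positions of the rigid contacts, the list of pieces, and the isomorphism class of the chain. By Proposition~\ref{pr:shift}, this proves (i) and shows that the map in (ii) is well defined. The map is onto by Proposition~\ref{pr:flex}(iii), Theorem~\ref{thm:in} and \eqref{eq:wt}.

For injectivity, take flexible sequences with terms $\la k_i;a_i,b_i\ra$ and $\la k'_i;a'_i,b'_i\ra$, whose chains are isomorphic and whose products have equal weight. We may choose the factorisations so that the chains are equal.

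If $b,be\in\B_r$, then Lemma~\ref{la:reg} and Theorem~\ref{thm:in} give $\la k;a,b\ra x_e=\la k+d;a,be\ra$, with $d$ independent of $k$. The dual also holds. Hence each instance of \eqref{eq:move}, in either direction, can be realised by a shift, whatever the weights of the two terms. By Proposition~\ref{pr:flex} we may therefore assume that $a_i=a'_i$ and $b_i=b'_i$ for all $i$, and that every contact has a spare edge. Then $\sum k_i=\sum k'_i$ by \eqref{eq:wt}.

Let $j$ be a spare edge of $(b_i,a_{i+1})$. Choose $l\ne j$ and put $u=x_{t_j}x_{t_{jl}}x_{t_j}$, so that $\tau(u)=(-2,t_j)$. We have $b_it_j=b_i$ and $t_ja_{i+1}=a_{i+1}$, and in each product one component is confined to the middle row. Hence, for all $k$,
\[
\la k;a_i,b_i\ra u=\la k-1;a_i,b_i\ra\quad\text{and}\quad u\la k;a_{i+1},b_{i+1}\ra=\la k-1;a_{i+1},b_{i+1}\ra.
\]
Shifting by $u$ thus transfers one unit of weight between the two terms. Such transfers connect $(k_1,\ldots,k_m)$ to $(k'_1,\ldots,k'_m)$, so the products are equal.
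\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:A}}

The classification is Theorem~\ref{thm:str}, and case (ii) is in \cite[Subsection~4.2]{EGMR}.

For (iii), let $w$ have at least two pieces. By Lemma~\ref{la:green}, the list of pieces of an element of $R_w$ differs from that of $w$ at most in its last entry. For an element of $L_w$ it differs at most in its first entry. Hence $H_w=\{w\}$.

For (i), let $w$ be a low piece with chain $\bc=(c_0,\ldots,c_m)$. Put
\[
K=\{\sigma_m\colon\sigma\in\Sigma(\bc)\}\quad\text{and}\quad K_0=\{\sigma_m\colon\sigma\in\Sigma(\bc),\ \sigma_1=1\},
\]
so that $K_0\trianglelefteq K$ and $Q(\bc)=K/K_0$. By Lemma~\ref{la:green}, $R_w$ consists of the pieces of any weight with a chain $(c_0,\ldots,c_{m-1},b)$, where $b\in\B_{r_m}$. Dually, $L_w$ consists of those with a chain $(a,c_1,\ldots,c_m)$. A chain of the first kind is isomorphic to one of the second kind precisely when $b\in Kc_m$. So $H_w$ consists of the pieces $w(k,\beta)$ with weight $k\in\Z$ and chain $(c_0,\ldots,c_{m-1},\beta c_m)$, where $\beta\in K$.

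The symmetric groups act freely on $\A_{r_1}$ and $\B_{r_m}$. Hence $w(k,\beta)=w(k',\beta')$ if and only if $k=k'$ and $K_0\beta=K_0\beta'$. Moreover, for $l\in\Z$ and $\beta'\in K$,
\[
w(k,\beta)\,\la l-\Phi(c_m,c_m^*);\,c_m^*,\,\beta'c_m\ra=w(k+l,\beta\beta').
\]
These translations form a transitive group isomorphic to $\Z\times K/K_0$. The Sch\"utzenberger group contains it and acts simply transitively, so the two coincide.

Finally, by Frucht's theorem \cite{Fr}, any finite group is the automorphism group of a finite simple graph. Let $V$ be its vertex set and $I$ its set of incident vertex--edge pairs. Take $m=3$, and identify $[r_1]$, $[r_2]$ and $[r_3]$ with $V\sqcup\{*\}$, $V\sqcup I\sqcup\{*\}$ and $V\sqcup\{*\}$. Define two partitions, in which all copies of $*$ are singleton blocks.
\begin{itemize}
\item For each $v\in V$, the partition $c_1$ has a block consisting of both copies of $v$ and all pairs in $I$ involving $v$.
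\item The partition $c_2$ joins the two copies of each $v$. For each edge it also has a block consisting of the two pairs involving that edge.
\end{itemize}
Both have rank $|V|$, so \eqref{eq:adm} holds for large $n$. Choose $c_0\in\A_{r_1}$ and $c_3\in\B_{r_3}$ arbitrarily. If $\sigma\in\Sigma(\bc)$, then $\sigma_2$ preserves $V$, because of $c_2$, and $V\sqcup I$, because of $c_1$. It respects both families of blocks, so it is induced by a graph automorphism, which also induces $\sigma_1$ and $\sigma_3$. Every automorphism arises in this way. Thus $K_0=1$, and $K$ is the given group. \qed

\section{The word problem and residual finiteness}\label{sec:wp}

The next two propositions together give Theorem~\ref{thm:C}. Linear time refers to the unit-cost model.

\begin{prop}
For fixed $n$, the word problem of $M$ is solvable in linear time. With $n$ and the diagrams of the letters as input, it is polynomial-time equivalent to graph isomorphism, even for words of length three.
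\end{prop}

\begin{proof}
To find a cut, read the word from left to right. Push each letter onto a stack as a new factor, and merge the top two factors while their product is regular. By Lemma~\ref{la:reg}(iii) this takes linearly many multiplications in $\P_n$. Next locate the rigid contacts, compute the weight and chain of each low piece, and reduce each high piece as in Lemma~\ref{la:top}. All of this takes polynomial time uniformly in $n$, and linear time for fixed $n$.

By Theorem~\ref{thm:str} it remains to test chains for isomorphism. For fixed $n$, scan the two chains, keeping the set of those $\sigma_i$ that extend to an isomorphism of the parts already read. For variable $n$, encode a chain as the incidence graph of its points and blocks. Colour the vertices by their layer in the chain, and give each point of the two outer rows its own colour. Different pieces are handled together by a disjoint union with distinct colours. This is an instance of coloured graph isomorphism, which is well known to reduce to graph isomorphism.

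Conversely, it suffices to compare simple graphs with no isolated vertices and the same number $k\ge1$ of edges. Given such a graph, put $n=2k+2$, and number its incident vertex--edge pairs by $[2k]$. Let $I_z\subseteq[2k]$ be the set of pairs involving the vertex or edge $z$. Define idempotents $e,f,g$ as follows:
\begin{itemize}
\item $e$ has blocks $[n]\cup\{(n-1)'\}$, $\{n'\}$, and $I_z'$ for each vertex $z$;
\item $f=t_{n-1}t_n$;
\item $g$ has blocks $\{n-1\}\cup[n]'$, $\{n\}$, and $I_z$ for each edge $z$.
\end{itemize}
Their ranks are $1,2k,1$, while $ef$ and $fg$ have rank $0$. Edge $n$ is spare in both contacts. So $x_ex_fx_g$ is a low piece. Its weight is the number of components of the graph. In its chain, $c_0$ and $c_3$ are single blocks, while $c_1$ and $c_2$ group the pairs by vertex and by edge. By Theorem~\ref{thm:str}, two graphs give equal elements if and only if they are isomorphic.
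\end{proof}

\begin{prop}
The monoid $M$ is residually finite.
\end{prop}

\begin{proof}
Fix an integer $d\ge1$ and a homomorphism $\theta$ from $F$ to a finite group. Call two low pieces \emph{similar} if their chains are isomorphic and their weights agree modulo $d$. Call two high pieces similar if they have the same images under $\pi$ and $\theta\circ\gamma$. Extend this to $M\setminus\{1\}$ by comparing lists of pieces term by term.

The non-identity regular elements fall into finitely many similarity classes $C$. The language $L_C$ of words representing elements of $C$ is rational. Indeed, a finite automaton can record the least rank of a letter, the image in $\P_n$ and the weight modulo $d$. While all letters have rank $n-1$, it can also record the last letter and the value of $\theta\circ\gamma$.

Suppose $(p_1,\ldots,p_m)$ is reduced, and $q_i$ is similar to $p_i$ for each $i$. Then $\pi(q_i)=\pi(p_i)$, so $(q_1,\ldots,q_m)$ is reduced with the same contacts. By \eqref{eq:wt} the two products are similar. Also, similar elements have reduced sequences of the same length. Consequently, for $w\ne1$, the language $L$ of words representing elements similar to $w$ is a finite union of products $L_{C_1}\cdots L_{C_m}$, and is rational.

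Membership of a word in $L$ depends only on the element it represents. So the homomorphism onto the finite syntactic monoid of $L$ factors through $M$. It separates $w$ from $1$ and from every element not similar to $w$. Since $F$ is residually finite, Theorem~\ref{thm:str} and Lemma~\ref{la:top} show that any two distinct non-identity elements are dissimilar for suitable $d$ and $\theta$.
\end{proof}

\section{Complete rewriting systems, the case $n\ge5$}\label{sec:5}

\subsection{Finite derivation type}

The \emph{derivation graph} of a monoid presentation has the words as vertices, and single applications of relations, in either direction, as edges. Words act on paths by $P\mapsto UPV$. Paths are \emph{parallel} if they have the same start and the same end. A \emph{homotopy relation} is an equivalence relating only parallel paths, which
\begin{itemize}
\item is compatible with concatenation and with the action of words,
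\item relates an edge followed by its inverse to the empty path, and
\item relates the two orders of making two non-overlapping applications of relations.
\end{itemize}
A finite presentation has \emph{finite derivation type} if parallelism is generated, as a homotopy relation, by finitely many pairs of paths. Squier, Otto and Kobayashi \cite{SOK} proved that this property does not depend on the finite presentation of the monoid, and that every monoid with a finite complete rewriting system has it. So one half of Theorem~\ref{thm:B} follows from the next result.

\begin{prop}\label{pr:fdt}
If $n\ge5$, then $M$ does not have finite derivation type.
\end{prop}

\subsection{Long components}

For a word $W=x_{e_1}\cdots x_{e_k}$, let $\Gamma(W)$ be the graph with rows $0,\ldots,k$, each a copy of $[n]$, and with $e_j$ drawn between rows $j-1$ and $j$. A component \emph{crosses} a subword if it meets both rows bounding that subword. It then contains a path joining these rows within the graph of the subword. The \emph{length} of a component is the number of factors of a cut of $W$ that it crosses.

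This does not depend on the cut. For if a factor $W_i$ has rank $r$, then exactly $r$ components of $\Gamma(W_i)$ cross $W_i$. Each contains a transversal of any given seed, and the seed has only $r$ transversals. So a component of $\Gamma(W)$ crosses $W_i$ if and only if it crosses that seed, and Lemma~\ref{la:seeds} applies.

For $N\ge1$, let $\Lambda_N(W)$ be the set of components of length greater than $N$; it is empty for the empty word. Passing from $Ux_ex_fV$ to $Ux_{ef}V$ deletes one row, and preserves connectivity among all other vertices. It also preserves lengths, since a cut of the second word gives a cut of the first. So each edge of the derivation graph, and hence each path, induces a bijection between the sets $\Lambda_N$ at its ends.

\begin{lemma}\label{la:mono}
If $M$ has finite derivation type, then for some $N$ every closed path induces the identity on $\Lambda_N$.
\end{lemma}

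\begin{proof}
Relate parallel paths $P$ and $P'$ if $UPV$ and $UP'V$ induce the same bijection for all words $U,V$. This is a homotopy relation, since deletions of distinct rows commute.

Suppose $P$ and $P'$ are parallel and start at a word $W$ of length at most $N$. A component in $\Lambda_N(UWV)$ meets at least $N+2$ rows, so it has a vertex in a row not interior to $W$. That row is retained throughout both $UPV$ and $UP'V$, so this vertex determines the image of the component under both paths. Thus $P$ and $P'$ are related.

For large $N$ our relation therefore contains a finite generating set for parallelism, and hence relates all parallel paths.
\end{proof}

\subsection{Exchanging two strands}

\begin{proof}[Proof of Proposition \ref{pr:fdt}]
Given $N\ge1$, put $m=N+3$ and $(r_1,\ldots,r_m)=(1,3,\ldots,3,1)$. Let $c_1\in\P_{1,3}$ and $c_{m-1}\in\P_{3,1}$ consist of singletons, and let
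\[
c_i=\bigl\{\{1,1'\},\{2,2'\},\{3\},\{3'\}\bigr\}\qquad(1<i<m-1).
\]
In each case $r_i+r_{i+1}-\rank(c_i)=4<n$, and \eqref{eq:adm} holds. Choose flexible contacts $(b_i,a_{i+1})$ with products $c_i$, and any $a_1\in\A_1$ and $b_m\in\B_1$. With $\sigma=(1\ 2)$, choose words $W_i$ for $\la0;a_i,b_i\ra$ and, for $1<i<m$, words $W'_i$ for $\la0;a_i,\sigma b_i\ra$.

We have $c_1\sigma=c_1$, $\sigma c_{m-1}=c_{m-1}$, and $\sigma c_i=c_i\sigma$ for $1<i<m-1$. So Theorem~\ref{thm:str}(ii) gives the following equalities in $M$:
\[
W_1W_2=W_1W'_2,\qquad W'_iW_{i+1}=W_iW'_{i+1}\ \ (1<i<m-1),\qquad W'_{m-1}W_m=W_{m-1}W_m.
\]
Let $Z=W_1\cdots W_m$, and obtain $Z_i$ from $Z$ by replacing $W_i$ with $W'_i$. Derivations of these equalities combine into a closed path
\[
Z\to Z_2\to Z_3\to\cdots\to Z_{m-1}\to Z.
\]

For $1<i<m$ and $j\in\{1,2\}$, let $\alpha_i(j)$ be a vertex in the row above the $i$th factor, lying in the block of $a_i$ marked $j$. Let $\beta_i(j)$ be a vertex in the row below that factor, lying in the block of $b_i$ marked $j$. In each of the graphs, $\beta_i(j)$ is connected to $\alpha_{i+1}(j)$ for $1<i<m-1$. A factor $W_i$ connects $\alpha_i(j)$ to $\beta_i(j)$, whereas $W'_i$ connects it to $\beta_i(3-j)$. Since $c_1$ and $c_{m-1}$ consist of singletons, the vertices with $j=1$ and those with $j=2$ lie in distinct components $C_1$ and $C_2$ of $\Gamma(Z)$. Both have length $m-2>N$.

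Now follow $C_1$ around the path. The stage ending at $Z_i$ retains the row below the $i$th factor. By induction, the image of $C_1$ in $\Gamma(Z_i)$ contains $\beta_i(1)$. In $\Gamma(Z_{m-1})$ it therefore contains $\alpha_{m-1}(2)$. The last stage retains the row of this vertex, so $C_1$ returns as $C_2$. Since $N$ was arbitrary, Lemma~\ref{la:mono} completes the proof.
\end{proof}

\section{Complete rewriting systems, the case $n\le4$}\label{sec:4}

Throughout this section $n\le4$. In an admissible chain we now have $r_i\le2$, and each of $c_1,\ldots,c_{m-1}$ has at most one transversal. By \eqref{eq:split}, a symmetry of one of these partitions splits into symmetries of its two rows. This will let us enforce a normal form by local rules.

\subsection{Generators and rules}

For each $r\le n-2$ choose a \emph{preferred} member of each $\S_r$-orbit in $\A_r$, and call their reflections preferred in $\B_r$. Fix one preferred $a_r^\circ\in\A_r$, and put $b_r^\circ=(a_r^\circ)^*$. Every regular element of rank $r$ is uniquely of the form
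\[
[a,\sigma,h,b]:=\la h-\Phi(b_r^\circ,a_r^\circ);\,a,\,\sigma b\ra\qquad(a,b\text{ preferred},\ \sigma\in\S_r,\ h\in\Z).
\]
We call $h$ its \emph{height}, and say it is \emph{crossed} if $\sigma\ne1$. To \emph{uncross} it is to replace $\sigma$ by $1$. We have
\begin{equation}\label{eq:std}
[a,\sigma,h,b_r^\circ]\,[a_r^\circ,\sigma',h',b]=[a,\sigma\sigma',h+h',b].
\end{equation}

Our alphabet consists of the \emph{high letters} $x_e$ with $\rank(e)=n-1$, and the \emph{low letters} $[a,\sigma,h,b]$ with $|h|\le1$. The \emph{junction} of regular elements $y,y'$ is the pair $(L_y,R_{y'})$. It determines whether $yy'$ is regular, and we call it regular or non-regular accordingly. A non-regular junction is called rigid or flexible according to its contact. The junctions occurring in \eqref{eq:std} are called \emph{standard}.

A flexible junction has preferred representatives $(b,a)$, and determines the orbit $\S_r(ba)\S_s$. For each orbit arising in this way, choose one flexible junction giving it, and call that junction \emph{canonical}. A junction is \emph{good} if it is standard, canonical or rigid, or is a regular junction of two high letters. All other junctions are \emph{bad}.

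By \eqref{eq:std}, each regular $p$ of rank at most $n-2$ is represented by a word $s(p)$ in low letters with all junctions standard; fix one. In particular, our finite alphabet generates $M$. The rules have left-hand sides $yy'$ of length two. When $y,y'$ are low, we denote their permutations by $\sigma,\sigma'$ and their heights by $h,h'$.
\begin{enumerate}[label=\textsf{(R\arabic*)}]
\item Replace $\R$- or $\L$-related high letters $x_ex_f$ by $x_{ef}$.
\item At a bad regular junction, replace $yy'$ by $s(yy')$.
\item At a bad non-regular junction, replace $yy'$ by $s(p)s(q)$. Here $p,q$ are chosen with canonical junction, $pq=yy'$, $p\R y$ and $q\L y'$.
\item At a standard junction with $|h+h'|\le1$, replace $yy'$ by the single letter equal to their product.
\item At a canonical junction with $h'\ne0$, replace $yy'$ by $s(p)q$. Here $p$ is $y$ with its height changed to $h+h'$, and $q$ is $y'$ with its height changed to $0$.
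\item At a standard junction with $y$ crossed, change the permutations from $(\sigma,\sigma')$ to $(1,\sigma\sigma')$.
\item At a canonical junction with representatives $(b,a)$, uncross $y$ if it is crossed and $\sigma ba=ba$. Likewise, uncross $y'$ if it is crossed and $ba\sigma'=ba$.
\end{enumerate}
Theorem~\ref{thm:str}(ii) shows that the choice in \textsf{(R3)} is possible. Together with \eqref{eq:std}, it also shows that all the rules hold in $M$.

\subsection{Termination}

\begin{lemma}\label{la:term}
There is no infinite sequence of applications of the rules.
\end{lemma}

\begin{proof}
Call an application of \textsf{(R2)} to letters of different ranks an \emph{absorption} of the letter of higher rank. Every other application preserves the $\R$-class of the first letter and the $\L$-class of the last letter, so it leaves the surrounding junctions unchanged. An absorption removes a bad junction and creates only standard ones within its right-hand side. It changes at most one surrounding junction, namely that on the far side of the absorbed letter.

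Hence no rule increases the number of bad junctions or the number of non-standard junctions. In an infinite reduction we may assume that both numbers are constant. Then only absorptions and \textsf{(R4)}--\textsf{(R7)} occur, and the far junction of each absorbed letter was standard.

A \emph{run} is a maximal subword with all junctions standard. By the previous paragraph, runs are no longer created, destroyed or merged, and each keeps its rank. The junction between two consecutive runs stays regular or stays non-regular. Indeed, only an absorption can change it. If $y'$ is absorbed into $y$ in a subword $yy'y''$, then $y'y''\R y'$, so $yy'y''\R yy'$ and the new junction is regular. The other direction is dual.

Direct each regular junction between runs of different ranks from the higher rank to the lower. Direct all other junctions between runs from right to left. An oriented path has no directed cycles, so we can list the runs with every tail before its head. Define the \emph{size} of a run of low letters to be $\sum(1+|h|)$ over its letters, and give a high letter size $1$.

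Rule \textsf{(R4)} decreases one size and changes no other. An absorption or \textsf{(R5)} decreases the size at the tail of a junction, and otherwise changes only the size at its head. So these steps decrease the list of sizes lexicographically. Rules \textsf{(R6)} and \textsf{(R7)} preserve this list, so eventually only they occur. But they preserve the length of the word, and decrease the sum of the positions of the crossed letters, numbered $1,2,\ldots$ from the right. This is a contradiction.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:B}}

\begin{lemma}\label{la:uniq}
Irreducible words representing the same element of $M$ are identical.
\end{lemma}

\begin{proof}
Only the empty word represents $1$. In a non-empty irreducible word every junction is good. Break the word at its non-regular junctions. Each factor is a run of low letters, or a word in high letters with regular junctions. In either case it is regular, $\R$-related to its first letter and $\L$-related to its last. So the factors form a reduced sequence.

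A factor in high letters is determined by its value, by \textsf{(R1)} and Lemma~\ref{la:top}. In a run of two or more low letters, the heights are all $1$ or all $-1$ by \textsf{(R4)}, and only the last letter can be crossed by \textsf{(R6)}. So a run is also determined by its value. By \textsf{(R4)} and \textsf{(R5)}, a run following a canonical junction is a single letter of height $0$.

By Theorem~\ref{thm:str}(i) it remains to compare two irreducible words for one low piece. Let their runs have values $[a_i,\sigma_i,h_i,b_i]$ and $[a'_i,\sigma'_i,h'_i,b'_i]$, for $1\le i\le m$. Their chains are isomorphic, and the junctions between runs are canonical. Hence $a_i=a'_i$ and $b_i=b'_i$ for all $i$. Put $d_i=b_ia_{i+1}$, so that the first chain is
\[
(a_1\sigma_1,\ d_1\sigma_2,\ \ldots,\ d_{m-1}\sigma_m,\ b_m).
\]
Let $(\rho_1,\ldots,\rho_m)$ be an isomorphism onto the second, and put $\lambda_i=\sigma_i\rho_i(\sigma'_i)^{-1}$. Then $\lambda_1=1$, $\rho_m=1$ and $\rho_id_i=d_i\lambda_{i+1}$. As $\rank(d_i)\le1$, \eqref{eq:split} gives
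\[
\rho_id_i=d_i=d_i\lambda_{i+1}\qquad(1\le i<m).
\]

Suppose $\sigma_i\ne\sigma'_i$. Then $r_i=2$, the last letter of the $i$th run is crossed in one of the two words, and one of $\rho_i,\lambda_i$ is the transposition. If $\rho_i\ne1$, then $i<m$ and \textsf{(R7)} applies at the right end of that run. If $\lambda_i\ne1$, then $i>1$, the run is a single letter, and \textsf{(R7)} applies at its left end. Both contradict irreducibility, so $\sigma_i=\sigma'_i$ for all $i$. Finally $h_i=h'_i=0$ for $i>1$, and then $h_1=h'_1$ by \eqref{eq:wt}.
\end{proof}

By Lemmas~\ref{la:term} and~\ref{la:uniq}, two words are equal in $M$ precisely when they reduce to the same irreducible word. So \textsf{(R1)}--\textsf{(R7)} form a finite complete rewriting system for $M$. With Proposition~\ref{pr:fdt}, this proves Theorem~\ref{thm:B}. \qed

\section{Concluding remarks and open problems}\label{sec:end}

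For a non-regular low piece, the group $Q(\bc)$ is a quotient of a subgroup of $\S_{n-3}$. Indeed, $\Sigma(\bc)$ permutes the transversals of $c_1$, of which there are at most $n-3$. If $\sigma$ fixes them all, then $(1,\sigma_2,\ldots,\sigma_m)\in\Sigma(\bc)$ by \eqref{eq:split}, so $\sigma$ has trivial image in $Q(\bc)$. For $n\ge3$ the group $\S_{n-3}$ itself occurs: take $m=2$, $r_1=r_2=n-2$ and $c_1=t_1\in\P_{n-2}$. Theorem~\ref{thm:A} computes the group of any given $\H$-class, but we have not found a closed description of the finite list of groups occurring in a given degree.

\begin{prob}
Given a finite group $Q$, what is the least $n$ for which $\Z\times Q$ is a Sch\"utzenberger group of $\IG(\sfE(\P_n))$?
\end{prob}

The obstruction in Section~\ref{sec:5} depends only on a symmetry that can be passed along an arbitrarily long chain. It may therefore apply to other monoids of diagrams.

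\begin{prob}
For which $n$ do the free idempotent-generated semigroups over $\mathcal T_n$ and over the Brauer monoid of degree $n$ have finite derivation type?
\end{prob}

\end{document}
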